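\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\bmz}{\mathfrak{bm}_0}
\DeclareMathOperator{\BARI}{BARI}
\DeclareMathOperator{\swap}{swap}
\DeclareMathOperator{\gaxit}{gaxit}
\DeclareMathOperator{\axit}{axit}
\DeclareMathOperator{\arit}{arit}
\DeclareMathOperator{\ari}{ari}
\DeclareMathOperator{\uri}{uri}
\DeclareMathOperator{\ad}{ad}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bsw}{\BARI_{\swap,\underline{\mathrm{il}}}}

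\title[The Lie algebras for multiple Eisenstein series]
{An elementary approach to the Lie algebras for\\ multiple Eisenstein series and multiple $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 17B01, 16T05}
\keywords{bimoulds, uri bracket, swap invariance, antipode, special derivations}

\begin{document}

\begin{abstract}
Bachmann and Kawamura showed that the swap-invariant alternil bimoulds with even depth-one part are closed under the uri bracket, and deduced that Burmester's space $\bmz$ is a Lie algebra. We give a short proof of their results. It takes place in the free algebra on the letters $b_0,b_1,b_2,\ldots$ and uses little more than the antipode and the coproduct. The main step is that the derivation attached to such a bimould sends $b_0-b_1$ to a commutator with $b_0-b_1$.
\end{abstract}

\maketitle

\section{Introduction}

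Modulo products, the double shuffle relations among multiple zeta values cut out a space $\mathfrak{dm}_0$, which Racinet \cite{Rac} proved to be closed under the Ihara bracket. For multiple Eisenstein series and multiple $q$-zeta values the corresponding space comes in two forms. One is the space $\Bsw$ of power-series bimoulds that are alternil, swap invariant and even in depth one, together with its part $\mathfrak B$ of finite-depth polynomial bimoulds over $\QQ$ (see Section~\ref{sec:bimoulds}). The other is Burmester's balanced double shuffle space $\bmz$ \cite{Bu}. The aim of this note is an elementary proof of two theorems of Bachmann and Kawamura \cite{BK} on these spaces. The first had been conjectured by K\"uhn and Schneps.

\begin{thmA}\label{thm:A}
\begin{enumerate}[(i)]
\item Over any commutative $\QQ$-algebra, $\Bsw$ is a Lie algebra under $\uri$.
\item Its subspace $\mathfrak B$ is a Lie subalgebra, graded by weight.
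\end{enumerate}
\end{thmA}

Burmester defined a bracket $\{\ ,\ \}_{\mathrm b}$ on a space containing $\bmz$, as well as a linear bijection $\Phi:\bmz\to\mathfrak B$ (see Section~\ref{sec:balanced}). The second theorem settles her conjecture that the bracket preserves $\bmz$.

\begin{thmA}\label{thm:B}
The bracket $\{\ ,\ \}_{\mathrm b}$ makes $\bmz$ a weight-graded Lie algebra, and $\Phi$ is an isomorphism from it onto the weight-graded Lie algebra $(\mathfrak B,\uri)$.
\end{thmA}

The difficult point is the swap invariance of the bracket. In \cite{BK} it is obtained by moving the problem to bialternal bimoulds with poles along arbitrary hyperplanes. That route needs \'Ecalle's secondary bimoulds, their bisymmetrality, the fundamental identities and the dimorphic transport of \cite{Kaw1,Kaw2}. Bachmann and Burmester \cite{BB} have since recovered Theorem~\ref{thm:A} from a theorem about the corresponding group. They use Komiyama's theorem \cite{Ko} relating symmetral and symmetril bimoulds, the stability of symmetrality under the gari product, and an appendix of swap identities. (Our comparison with \cite{BB} rests on its main text only.) Burmester, K\"uhn and Schneps \cite{BKS} showed independently that uri preserves polynomial alternil bimoulds, and obtained swap invariance up to depth three.

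Our proof of Theorem~\ref{thm:A} uses none of these results. From flexion calculus we take only the formal rules for the operators in the definition of uri. We lift a polynomial bimould $A$ to a polynomial $a$ in one variable $u$ with coefficients in Burmester's Hopf algebra on the letters $b_0,b_1,\ldots$. Alternility becomes primitivity, and the swap becomes reversal of the list of variables. The bracket is expressed by the derivation
\[
 d_a(b_0)=0,\qquad d_a(J)=J\,(J^{-1}aJ)_-,\qquad J=1+\sum_{k\geq1}b_ku^{-k},
\]
where the subscript selects the negative powers of $u$. This formula has no poles, and since $J$ is grouplike it shows at once that alternility is preserved (Section~\ref{sec:lift}). Swap invariance follows from the single relation
\begin{equation}\label{eq:special-intro}
 d_a(b_1)=[c,\,b_0-b_1]\qquad\text{for some }c,
\end{equation}
which we derive from two short lemmas on primitive elements (Section~\ref{sec:swap}). Theorem~\ref{thm:B} is then deduced along the lines of \cite{BK} and from the same results of \cite{Bu}, with a partial fraction expansion in place of their recursive comparison of the brackets.

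Several ideas come from earlier work. The pole-free formula for uri is that of \cite{BK,BB} in other notation, and Lemma~\ref{lem:conj} is the linearization of their conjugation identity. The shape of $d_a$ is that of an infinitesimal dressing transformation in the theory of integrable systems. Proving closure by showing that each element acts compatibly with the second symmetry is Racinet's strategy. It was recast in terms of stabilizers in \cite{EF1} and applied to the depth-graded version of $\bmz$ in \cite{BY}. Relation \eqref{eq:special-intro} is the analogue of the special derivation property of $\mathfrak{dm}_0$, which corresponds to \'Ecalle's senary relation \cite{Ec,Sc2,EF2,Kaw2}. The work closest to Section~\ref{sec:swap} is Ren's proof of that property by means of antipodes \cite{Re} (see also \cite{KM}), and Lemma~\ref{lem:antipode} is a counterpart of his formula for the harmonic antipode. Combining the antipode with the product by a single letter is familiar from parity and dihedral symmetry arguments in the depth-graded setting \cite{IKZ,Br}.

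\section{Bimoulds and the uri bracket}\label{sec:bimoulds}

Our conventions are those of \cite{BK}. Fix a commutative $\QQ$-algebra $R$. A \emph{bimould} is a sequence $A=(A_r)_{r\geq0}$ with $A_r\in R[[X_1,Y_1,\ldots,X_r,Y_r]]$, and $\BARI$ consists of those with $A_0=0$. A monomial of degree $d$ in depth $r$ has \emph{weight} $r+d$. We call $A$ \emph{polynomial} if it has finitely many monomials altogether, so this includes finite depth. The product mu is written as juxtaposition:
\[
 (AB)_r=\sum_{i=0}^rA_i\binom{X_1,\ldots,X_i}{Y_1,\ldots,Y_i}
 B_{r-i}\binom{X_{i+1},\ldots,X_r}{Y_{i+1},\ldots,Y_r}.
\]
Its unit is $\one$. The polynomial bimoulds form the free algebra on the depth-one bimoulds $y_{k,m}=X_1^{k-1}Y_1^m/m!$, where $k\geq1$ and $m\geq0$. The bi-stuffle product is dual to the multiplicative coproduct
\[
 \Delta_*(y_{k,m})=y_{k,m}\otimes\one+\one\otimes y_{k,m}
 +\sum_{\substack{k_1+k_2=k\\m_1+m_2=m}}y_{k_1,m_1}\otimes y_{k_2,m_2}.
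\]
Thus $A\in\BARI$ is \emph{alternil} if and only if its part of each weight is primitive for $\Delta_*$. The swap is
\[
 \swap(A)_r=A_r\binom{Y_1+\cdots+Y_r,\ \ldots,\ Y_1+Y_2,\ Y_1}{X_r,\ X_{r-1}-X_r,\ \ldots,\ X_1-X_2}.
\]
The space $\Bsw$ consists of the alternil $A\in\BARI$ such that $\swap(A)=A$ and $A_1$ is even in $(X_1,Y_1)$. All three conditions can be tested weight by weight. For $R=\QQ$, its polynomial elements form $\mathfrak B$.

To define uri we allow poles along $X_i=0$ and $X_i=X_j$. Write $Y_{p:q}=Y_p+\cdots+Y_q$ and
\[
 M^{(t)}\langle p,q\rangle=M_{q-p+1}\binom{X_p-t,\ldots,X_q-t}{Y_p,\ldots,Y_q}.
\]
If $B_0=C_0=1$, the operator $\gaxit_{B,C}$ is the identity in depth zero, and for $n\geq1$
\begin{multline}\label{eq:gaxit}
 \gaxit_{B,C}(M)_n=\sum_{\substack{s\geq1\\0=q_0<p_1\leq q_1<\cdots<p_s\leq q_s=n}}
 M_s\binom{X_{p_1},\ldots,X_{p_s}}{Y_{q_0+1:q_1},\ldots,Y_{q_{s-1}+1:q_s}}\\
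 \times\prod_{i=1}^sB^{(X_{p_i})}\langle q_{i-1}+1,p_i-1\rangle\,C^{(X_{p_i})}\langle p_i+1,q_i\rangle.
\end{multline}
These operators are algebra homomorphisms, and $G=\gaxit_{B,C}$ satisfies
\begin{equation}\label{eq:compose}
 G\circ\gaxit_{B',C'}=\gaxit_{G(B')B,\;C\,G(C')}.
\end{equation}
Both rules are standard and follow by regrouping blocks in \eqref{eq:gaxit}, see \cite[Propositions~3.10 and~3.12]{Kaw1}. With $\eps^2=0$, define derivations $\axit$ and $\arit$ by
\[
 \gaxit_{\one+\eps P,\,\one+\eps Q}=\id+\eps\axit(P,Q),\qquad\arit(P)=\axit(P,-P).
\]
\'Ecalle's Lie bracket is $\ari(A,B)=\arit(B)(A)-\arit(A)(B)+AB-BA$, see \cite{Ec,Sc1}.

Let $\jmath=(1,-1/X_1,0,\ldots)$. Its inverse $\pic$ has components $1/(X_1\cdots X_r)$. The map $T=\gaxit_{\one,\pic}$ is invertible because $T-\id$ raises the depth, and one sets
\[
 \uri(A,B)=T\bigl(\ari(T^{-1}A,T^{-1}B)\bigr).
\]
This is a Lie bracket on bimoulds with poles and vanishing depth-zero part. It adds weights, since $\pic$ has weight zero. So only closure has to be proved in Theorem~\ref{thm:A}.

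\begin{lem}\label{lem:conj}
Let $A,\Lambda\in\BARI$ and $D=\axit(A,\Lambda)$. If $D(\jmath)=A\jmath+\jmath\Lambda$, then
\[
 T\circ\arit(T^{-1}A)=D\circ T.
\]
\end{lem}

\begin{proof}
As $D$ is a derivation, the hypothesis gives $D(\pic)=-\pic\,A-\Lambda\,\pic$. Put $Q=T^{-1}A$. By \eqref{eq:compose},
\begin{align*}
 T\circ\gaxit_{\one+\eps Q,\,\one-\eps Q}&=\gaxit_{\one+\eps A,\;\pic\,(\one-\eps A)},\\
 \gaxit_{\one+\eps A,\,\one+\eps\Lambda}\circ\,T&=\gaxit_{\one+\eps A,\;(\one+\eps\Lambda)(\pic+\eps D(\pic))}.
\end{align*}
The right-hand sides agree. Now compare the coefficients of $\eps$ on the left.
\end{proof}

\section{Lifting to the balanced Hopf algebra}\label{sec:lift}

Let $\cH=R\langle b_0,b_1,b_2,\ldots\rangle$, and let $(h\mid w)$ denote the coefficient of the word $w$ in $h$. The letters $b_k$ with $k\geq1$ are called \emph{positive} and have weight $k$, while $b_0$ has weight one. The \emph{depth} of a word is its number of positive letters.

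Let $u$ be a central variable. We split $F\in\cH((u^{-1}))$ as $F_++F_-$ with $F_+\in\cH[u]$ and $F_-\in u^{-1}\cH[[u^{-1}]]$. For $p\in\cH[u]$, the symbol $p_m$ always means the coefficient of $u^m$. Linear maps on $\cH$ act on such series coefficientwise. The coproduct $\Delta$ of the Hopf algebra $\cH$ is determined by
\[
 \Delta(b_0)=b_0\otimes1+1\otimes b_0,\qquad\Delta(J)=J\otimes J,\qquad
 J=1+\sum_{k\geq1}b_ku^{-k}.
\]
In particular $b_1$ is primitive. A series is called primitive if all its coefficients are.

\begin{lem}\label{lem:coder}
Let $d$ be a derivation of $\cH$ such that $d(b_0)=0$ and $J^{-1}d(J)$ is primitive. Then $d$ preserves primitive elements.
\end{lem}

\begin{proof}
The identity $\Delta\circ d=(d\otimes\id+\id\otimes d)\circ\Delta$ holds on $b_0$ and on $J$, hence everywhere.
\end{proof}

\subsection{Words as monomials}

We make the identification
\[
 b_0^{m_0}b_{k_1}b_0^{m_1}\cdots b_{k_r}b_0^{m_r}\,u^m
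 \quad\longleftrightarrow\quad
 z_0^{m_0}x_1^{k_1-1}z_1^{m_1}\cdots x_r^{k_r-1}z_r^{m_r}u^m\qquad(k_i\geq1).
\]
The depth-$r$ part of $F\in\cH((u^{-1}))$ is then a function $F(z_0,x_1,z_1,\ldots,x_r,z_r,u)$, and the number of arguments indicates the depth. We also write this list as $(t_0,\ldots,t_n)$ with $n=2r+1$. The product reads
\[
 (FG)(z_0,\ldots,z_r,u)=\sum_{i=0}^rF(z_0,\ldots,z_i,u)\,G(z_i,\ldots,z_r,u).
\]
On $\cH[u]$ we have two involutions,
\[
 \overline p(t_0,\ldots,t_n)=p(t_n,\ldots,t_0),\qquad
 p^\dagger(t_1,\ldots,t_n,t_0)=p(t_{n-1},\ldots,t_0,t_n).
\]
The first reverses the list $(z_0,x_1,\ldots,z_r,u)$, and the second reverses $(u,z_0,x_1,\ldots,z_r)$.

The \emph{lift} of a polynomial bimould $M$ is the element $\widehat M\in\cH[u]$ given by
\begin{equation}\label{eq:lift}
 \widehat M(z_0,x_1,\ldots,x_r,z_r,u)=M_r\binom{x_1-u,\ldots,x_r-u}{z_1-z_0,\ldots,z_r-z_{r-1}}.
\end{equation}
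We also allow the finitely many monomials of $M$ to contain negative powers of the $X_i$, which we expand in $u^{-1}$. Lifting is an injective algebra homomorphism, and $\widehat\jmath=J$. For $f\in\cH$, define a bimould $\Phi(f)$ by
\begin{equation}\label{eq:Phi}
 \Phi(f)_r=f(0,X_1,Y_1,X_2,Y_{1:2},\ldots,X_r,Y_{1:r}).
\end{equation}
A polynomial bimould is recovered from its lift as $M=\Phi(\widehat M|_{u=0})$.

The operators $\partial_0=\sum_i\partial/\partial z_i$ and $\vartheta=\sum_i\partial/\partial x_i$ are derivations of $\cH$. They satisfy
\[
 \partial_0(b_0)=1,\qquad\partial_0(J)=0,\qquad\vartheta(b_0)=0,\qquad\vartheta(J)=-dJ/du.
\]

\begin{lem}\label{lem:dictionary}
\begin{enumerate}[(i)]
\item An element of $\cH[u]$ is the lift of a polynomial bimould if and only if it is killed by $\partial_0$ and $\vartheta+d/du$.
\item If a polynomial $A\in\BARI$ has lift $a$, then $\swap(A)$ has lift $\overline a$.
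\item Such an $A$ is alternil if and only if $a$ is primitive.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions in (i) express invariance under simultaneous translation of the $z_i$, and of the $x_i$ and $u$. This means that the element is a polynomial in the differences appearing in \eqref{eq:lift}. Part (ii) is the identity
\[
 a(u,z_r,x_r,\ldots,z_1,x_1,z_0)=A_r\binom{z_r-z_0,\ \ldots,\ z_1-z_0}{x_r-u,\ x_{r-1}-x_r,\ \ldots,\ x_1-x_2}.
\]
For (iii), the homomorphism $M\mapsto\widehat M|_{u=0}$ sends $y_{k,m}$ to $(-\ad b_0)^m(b_k)/m!$. Since $b_0$ is primitive, it carries $\Delta_*$ to $\Delta$. It has the left inverse $\Phi$, so $A$ is alternil if and only if $a_0$ is primitive. Finally $a=\exp(-u\vartheta)(a_0)$ by Taylor's formula, and Lemma~\ref{lem:coder} applies to $\vartheta$ because the logarithmic derivative of the grouplike series $J$ is primitive.
\end{proof}

\subsection{The bracket without poles}

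For $p,q\in\cH[u]$ with no part of depth zero, let $d_{p,q}$ be the derivation of $\cH$ with $d_{p,q}(b_0)=0$ and $d_{p,q}(J)=(pJ+Jq)_-$. Explicitly,
\begin{equation}\label{eq:dpq}
 d_{p,q}(b_k)=\sum_{m\geq0}(p_mb_{k+m}+b_{k+m}q_m)\qquad(k\geq1).
\end{equation}
In terms of monomials, the Leibniz rule becomes
\begin{equation}\label{eq:segments}
\begin{split}
 (d_{p,q}F+Fp)(t_0,\ldots,t_n)
 ={}&\sum_{\substack{0\leq i<j\leq n\\i\text{ even},\ j\text{ odd}}}
 F(t_0,\ldots,t_i,t_j,\ldots,t_n)\,p(t_i,\ldots,t_j)\\
 &+\sum_{\substack{0\leq i<j\leq n\\i\text{ odd},\ j\text{ even}}}
 F(t_0,\ldots,t_i,t_j,\ldots,t_n)\,q(t_{i+1},\ldots,t_j,t_i).
\end{split}
\end{equation}
Indeed, the terms with $j=n$ make up $Fp$. The other terms of the first sum insert $p$ to the left of the positive letter with variable $t_j$. The second sum inserts $q$ to the right of the positive letter with variable $t_i$.

We read off two consequences. First, $\axit(P,Q)(M)$ is the sum of the terms of \eqref{eq:gaxit} with exactly one nonempty block, taken from $P$ on the left or from $Q$ on the right. After the substitution \eqref{eq:lift} these are the terms of \eqref{eq:segments} with $j<n$. Hence, for polynomial $P,Q\in\BARI$,
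\begin{equation}\label{eq:axit-lift}
 \axit(P,Q)(M)\quad\text{has lift}\quad d_{\widehat P,\widehat Q}\,\widehat M.
\end{equation}
Second, $n$ is odd, so $(i,j)\mapsto(n-j,n-i)$ preserves the index set of each sum. Reversing the variables therefore gives
\begin{equation}\label{eq:mirror}
 \overline{d_{p,q}F+Fp}=d_{\overline p,\,q^\dagger}\overline F+\overline F\,\overline p\qquad(F\in\cH[u]).
\end{equation}
This is \'Ecalle's rule for conjugating flexion derivations by the swap (compare \cite[Section~2.4]{Sc1}).

For the lift $a$ of a polynomial $A\in\BARI$ we now put
\[
 \lambda(a)=-(J^{-1}aJ)_+,\qquad d_a=d_{a,\lambda(a)}.
\]
Note that $\lambda(a)$ vanishes in depth zero and equals $-a$ in depth one.

\begin{prop}\label{prop:uri}
Let $A,A'\in\BARI$ be polynomial, with lifts $a,a'$.
\begin{enumerate}[(i)]
\item The only $q\in\cH[u]$ with $(aJ+Jq)_+=0$ is $q=\lambda(a)$.
\item The bimould $\uri(A,A')$ is polynomial, and its lift is
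\begin{equation}\label{eq:uri-lift}
 \bigl(d_{a'}(a)+aa'\bigr)-\bigl(d_a(a')+a'a\bigr).
\end{equation}
\item If $A$ is alternil, then $\lambda(a)$ is primitive and $d_a$ preserves primitive elements.
\end{enumerate}
\end{prop}

\begin{proof}
Multiplication by $J^{\pm1}$ preserves $u^{-1}\cH[[u^{-1}]]$, so the equation in (i) is equivalent to $(J^{-1}aJ+q)_+=0$. This proves (i), and it follows that
\begin{equation}\label{eq:daJ}
 d_a(J)=aJ+J\lambda(a)=J\,(J^{-1}aJ)_-.
\end{equation}
The derivations $\partial_0$ and $\vartheta+d/du$ kill $a$ and $J$ and commute with $F\mapsto F_+$. So $\lambda(a)$ is the lift of a polynomial $\Lambda\in\BARI$, by Lemma~\ref{lem:dictionary}(i). By \eqref{eq:axit-lift} and \eqref{eq:daJ}, the pair $(A,\Lambda)$ satisfies the hypothesis of Lemma~\ref{lem:conj}, and so does the corresponding pair $(A',\Lambda')$. Since $T$ is multiplicative, we get
\[
 \uri(A,A')=\axit(A',\Lambda')(A)-\axit(A,\Lambda)(A')+AA'-A'A,
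\]
which proves (ii). If $a$ is primitive, then so is its conjugate $J^{-1}aJ$ by a grouplike series, and hence so are both parts $(J^{-1}aJ)_\pm$. Now (iii) follows from \eqref{eq:daJ} and Lemma~\ref{lem:coder}.
\end{proof}

\section{Swap invariance}\label{sec:swap}

In view of \eqref{eq:mirror} and \eqref{eq:uri-lift}, what we still need is the following symmetry.

\begin{thm}\label{thm:dagger}
If $a$ is the lift of a polynomial $A\in\Bsw$, then $\lambda(a)^\dagger=\lambda(a)$.
\end{thm}

Throughout this section $e=b_0-b_1$. To express the two reversals on words, we use the linear map $\sigma:\cH\to\cH$ given by
\[
 \sigma(b_0^{m_0}b_{k_1}b_0^{m_1}\cdots b_{k_r}b_0^{m_r})
 =b_{m_r+1}b_0^{k_r-1}\cdots b_{m_1+1}b_0^{k_1-1}b_{m_0+1}.
\]
It maps the set of all words bijectively onto the set of words which begin and end with a positive letter. We have
\begin{equation}\label{eq:sigma}
 \sigma(b_0^m)=b_{m+1},\qquad\sigma(hb_kh')=\sigma(h')\,b_0^{k-1}\,\sigma(h)\qquad(m\geq0,\ k\geq1),
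\end{equation}
and in particular $\sigma(1)=b_1$. Reversing the list of exponents of a monomial shows that, for all $p\in\cH[u]$,
\begin{equation}\label{eq:reversals}
 \sum_m(\overline p)_m\,b_{m+1}=\sum_mb_0^m\,\sigma(p_m),\qquad
 \sum_mb_{m+1}\,(p^\dagger)_m=\sum_m\sigma(p_m)\,b_0^m.
\end{equation}

\subsection{Two lemmas on primitive elements}

Let $\iota$ be the anti-automorphism of $\cH$ with $\iota(b_0)=e$ and $\iota(b_k)=(-1)^kb_k$ for $k\geq1$.

\begin{lem}\label{lem:antipode}
If $h\in\cH$ is primitive, then $\iota(h)$ is primitive and $\iota(\sigma(h))=\sigma(h)$.
\end{lem}

\begin{proof}
Since $e$ is primitive and $\iota(J)=J(-u)$ is grouplike, $\iota$ respects $\Delta$. This gives the first claim. The antipode $S$ of $\cH$ is the anti-automorphism with $S(b_0)=-b_0$ and $S(J)=J^{-1}$. Thus $S(b_k)=\sum(-1)^sb_{k_1}\cdots b_{k_s}$, summed over the compositions $k=k_1+\cdots+k_s$. By \eqref{eq:sigma}, for all $g,g'\in\cH$,
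\[
 \sigma\bigl(g\,S(b_k)\,g'\bigr)
 =\sigma(g')\Bigl(\sum(-1)^sb_0^{k_s-1}b_1b_0^{k_{s-1}-1}\cdots b_1b_0^{k_1-1}\Bigr)\sigma(g)
 =-\sigma(g')\,e^{k-1}\,\sigma(g).
\]
Hence the two maps $\phi=-\sigma\circ S$ and $\phi=\iota\circ\sigma$ both satisfy
\[
 \phi(b_0^m)=(-1)^{m+1}b_{m+1},\qquad\phi(gb_kg')=\phi(g)\,e^{k-1}\,\phi(g').
\]
They are therefore equal, by induction on the depth. For primitive $h$ we have $S(h)=-h$, and the second claim follows.
\end{proof}

Put $\delta(h)=b_0h-he$, and write $\equiv$ for congruence modulo the submodule $\delta(\cH)$. Then $b_0^mh\equiv he^m$ for all $h\in\cH$ and $m\geq0$.

\begin{lem}\label{lem:rigid}
Let $P,c_0,\ldots,c_N\in\cH$ be primitive elements in which every one-letter word $b_k$, $k\geq1$, has coefficient zero. If
\[
 P\equiv\sum_{m=0}^Nb_{m+1}c_m,
\]
then $P=[c_0,e]$.
\end{lem}

\begin{proof}
For $k\geq1$ let $\partial_k=\bigl((\,\cdot\mid b_k)\otimes\id\bigr)\circ\Delta$. This is a derivation which lowers the weight by $k$, sends $b_k$ to $1$ and kills $b_0,\ldots,b_{k-1}$. On a primitive element $h$ it takes the value $(h\mid b_k)$, so it kills $P$ and every $c_m$. The Leibniz rule gives
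\[
 \partial_1\delta=\delta\partial_1+\id,\qquad\partial_k\delta=\delta\partial_k\quad(k\geq2).
\]
The first relation implies
\begin{equation}\label{eq:weyl}
 \ker(\partial_1)\cap\delta(\cH)=0.
\end{equation}
Indeed, let $h\neq0$ and let $s$ be maximal with $\partial_1^sh\neq0$. Then $\partial_1^{s+1}\delta h=(s+1)\partial_1^sh\neq0$, so $\partial_1\delta h\neq0$.

If $N\geq1$, we apply $\partial_{N+1}$ to the given congruence and find $c_N\equiv0$. By \eqref{eq:weyl}, $c_N=0$. Repeating this step leaves
\[
 P\equiv b_1c_0=\delta(c_0)+[c_0,e].
\]
So $P-[c_0,e]$ lies in $\delta(\cH)$. It is killed by $\partial_1$, and hence it vanishes by \eqref{eq:weyl}.
\end{proof}

\subsection{The special derivation property}

Let $A$ and $a$ be as in Theorem~\ref{thm:dagger}, and write $\lambda=\lambda(a)$. By Lemma~\ref{lem:dictionary}, $a$ is primitive and $\overline a=a$.

\begin{prop}\label{prop:special}
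We have $d_a(b_1)=[c,e]$ for some $c\in\cH$.
\end{prop}

\begin{proof}
Put $W=\sum_ma_mb_{m+1}$. Using \eqref{eq:reversals} and then Lemma~\ref{lem:antipode}, we find
\[
 W=\sum_mb_0^m\sigma(a_m)\equiv\sum_m\sigma(a_m)e^m=\iota(W)=\sum_m(-1)^{m+1}b_{m+1}\,\iota(a_m).
\]
Together with \eqref{eq:dpq} this gives
\[
 d_a(b_1)=W+\sum_mb_{m+1}\lambda_m\equiv\sum_mb_{m+1}c_m,\qquad
 c_m=\lambda_m-(-1)^m\iota(a_m).
\]
We check the hypotheses of Lemma~\ref{lem:rigid}. The elements $d_a(b_1)$ and $c_m$ are primitive by Proposition~\ref{prop:uri}(iii) and Lemma~\ref{lem:antipode}. All words in $d_a(b_1)$ have depth at least two. Moreover $\lambda=-a$ in depth one, $(a_m\mid b_0)=0$, and $\iota$ preserves the length of words. Therefore
\[
 (c_m\mid b_k)=-\bigl(1+(-1)^{k+m}\bigr)(a_m\mid b_k)\qquad(k\geq1).
\]
Here $(a_m\mid b_k)$ is the coefficient of $x^{k-1}u^m$ in $A_1\binom{x-u}{0}$. Since $A_1$ is even, it vanishes when $k+m$ is even. So $(c_m\mid b_k)=0$ in all cases, and the lemma applies.
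\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dagger}]
Every word is either a power of $b_0$ or can be written uniquely as $b_0^i\sigma(w)b_0^j$ with a word $w$. The automorphism of $\cH$ which sends $b_0$ to $e$ and fixes the positive letters maps $\sigma(\cH)$ onto itself. Hence
\[
 \cH=R[e]\oplus\bigoplus_{i,j\geq0}e^i\,\sigma(\cH)\,e^j,
\]
and we can define a linear map $\kappa:\cH\to\cH[u]$ by $\kappa(R[e])=0$ and $\kappa(e^i\sigma(h)e^j)=hu^{i+j}$. By construction $\kappa$ kills all commutators with $e$. Telescoping gives
\[
 b_0^m=e^m+\sum_{k=1}^me^{m-k}b_1b_0^{k-1}=e^m+\sum_{k=1}^mb_0^{k-1}b_1e^{m-k}.
\]
By \eqref{eq:sigma} we have $b_1b_0^{k-1}\sigma(h)=\sigma(hb_k)$ and $\sigma(h)b_0^{k-1}b_1=\sigma(b_kh)$. Consequently
\[
 \kappa\bigl(b_0^m\sigma(h)\bigr)=(hu^mJ)_+,\qquad\kappa\bigl(\sigma(h)b_0^m\bigr)=(Jhu^m)_+.
\]
Now \eqref{eq:dpq} and \eqref{eq:reversals}, the latter for $p=a$ and $p=\lambda^\dagger$, show that
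\[
 d_a(b_1)=\sum_mb_0^m\,\sigma(a_m)+\sum_m\sigma\bigl((\lambda^\dagger)_m\bigr)\,b_0^m.
\]
We apply $\kappa$. By Proposition~\ref{prop:special} the result is $0=(aJ+J\lambda^\dagger)_+$, and Proposition~\ref{prop:uri}(i) gives $\lambda^\dagger=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that $A,A'\in\Bsw$ are polynomial. Then $\uri(A,A')$ is polynomial with lift \eqref{eq:uri-lift}. This lift equals $d_{a'}(a)-d_a(a')+[a,a']$, so it is primitive by Proposition~\ref{prop:uri}(iii). Each of the two parentheses in \eqref{eq:uri-lift} is fixed by $F\mapsto\overline F$, by \eqref{eq:mirror} and Theorem~\ref{thm:dagger}. Finally, the lift has no part of depth less than two. By Lemma~\ref{lem:dictionary} we obtain $\uri(A,A')\in\Bsw$. As uri adds weights, this proves (ii).

For arbitrary $A,A'\in\Bsw$, the parts $A^{[k]}$ and $A'^{[l]}$ of weights $k$ and $l$ are polynomial elements of $\Bsw$. In a fixed depth, and after clearing a fixed denominator, $\uri(A,A')$ is a finite sum of products of a homogeneous polynomial, a component of $A$ and a component of $A'$, the last two evaluated at linear forms. It can thus be computed degree by degree, which gives
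\[
 \uri(A,A')=\sum_{k,l\geq1}\uri\bigl(A^{[k]},A'^{[l]}\bigr).
\]
In each weight the right-hand side is a finite sum of polynomial elements of $\Bsw$. So it is a power-series bimould and lies in $\Bsw$.
\end{proof}

\section{The balanced double shuffle space}\label{sec:balanced}

Let $R=\QQ$. Let $\Pi_0$ be the projection of $\cH$ which deletes the words beginning with $b_0$, and let $\tau$ be the involution
\[
 b_{k_1}b_0^{m_1}\cdots b_{k_r}b_0^{m_r}\longmapsto b_{m_r+1}b_0^{k_r-1}\cdots b_{m_1+1}b_0^{k_1-1}
\]
of its image. Then $\bmz$ is the space of primitive $f\in\cH$ with $\tau\Pi_0(f)=\Pi_0(f)$ and $(f\mid b_k)=0$ for $k=0,2,4,6$. With the sign chosen in \cite{BK}, the bracket is
\[
 \{f,g\}_{\mathrm b}=\bigl(d^q_g(f)+fg\bigr)-\bigl(d^q_f(g)+gf\bigr),
\]
where $d_f^q$ is the derivation of \cite[Definition~3.12]{Bu}. We need three facts from Burmester's thesis, none of which concerns closure. We quote them in the form in which they are recorded in \cite[Section~8]{BK}.

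\begin{enumerate}[(a)]
\item The map $\Phi$ of \eqref{eq:Phi} restricts to a weight-preserving linear bijection $\bmz\to\mathfrak B$ \cite[Corollary~5.51]{Bu}.
\item The derivation $d_f^q$ is linear in $f$ and kills $b_0$. For a word $w$ and $k\geq1$, the element $d_w^q(b_k)$ is a linear combination of words obtained from $w$ by replacing positive letters with strings of positive letters and by attaching positive letters at the ends. The rule leaves the powers of $b_0$ in place and does not depend on them \cite[Definitions~3.8, 3.10 and~3.12]{Bu}.
\item For $f,g\in\bmz$, $A=\Phi(f)$ and $B=\Phi(g)$, one has
\[
 \Phi\bigl(d_f^q(g)+gf\bigr)=\axit(A,C-A)(B)+BA
\]
\cite[Definitions~5.12 and~5.15, Theorem~5.52]{Bu}. Here $C$ is the bimould
\begin{align*}
 C_m=\sum_{r=1}^{m-1}\Bigl(&\cD\bigl(t\mapsto A^{(t)}\langle r,m-1\rangle\bigm|0,X_1,\ldots,X_{r-1},X_m\bigr)\\
 &-\cD\bigl(t\mapsto A^{(t)}\langle r+1,m\rangle\bigm|0,X_1,\ldots,X_r\bigr)\Bigr),
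\end{align*}
and $\cD(F\mid s_0,\ldots,s_r)=\sum_iF(s_i)/\prod_{j\neq i}(s_j-s_i)$.
\end{enumerate}

\begin{lem}\label{lem:compare}
For $f,g\in\bmz$ we have $\Phi(\{f,g\}_{\mathrm b})=\uri(\Phi(f),\Phi(g))$.
\end{lem}

\begin{proof}
For a polynomial $F$ we have
\[
 \cD(F\mid u,s_1,\ldots,s_r)=\left(\frac{F(u)}{(s_1-u)\cdots(s_r-u)}\right)_+.
\]
Indeed, the left-hand side is a divided difference up to sign, hence a polynomial, and it differs from the fraction by multiples of the $1/(u-s_i)$. The depth-$r$ part of $J^{-1}$ is $1/\prod_{i=1}^r(x_i-u)$, and $1-J$ is $1/(x_1-u)$, concentrated in depth one. Let $a$ be the lift of $A$. Substituting \eqref{eq:lift} in (c) and translating $t$ and all nodes by $u$, we obtain
\[
 \widehat C=\bigl(J^{-1}a(1-J)\bigr)_+-\bigl((J^{-1}-1)a\bigr)_+=a+\lambda(a).
\]
By \eqref{eq:axit-lift}, the right-hand side in (c) therefore has lift $d_a(\widehat B)+\widehat Ba$. The lemma follows by comparison with \eqref{eq:uri-lift}.
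\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The elements of $\ker(\partial_0)$ are invariant under simultaneous translation of the $z_i$, so $\Phi$ is injective on $\ker(\partial_0)$. Since $\partial_0=\bigl((\,\cdot\mid b_0)\otimes\id\bigr)\circ\Delta$, this kernel contains $\bmz$.

Let $f,g\in\bmz$. By (b), the map $w\mapsto d_w^q(b_k)$ commutes with $\partial_0$, and so $\partial_0d_f^q(b_k)=0$. The derivation $[\partial_0,d_f^q]$ thus vanishes on every letter and is zero. The same holds for $g$, and hence $\{f,g\}_{\mathrm b}\in\ker(\partial_0)$. By Lemma~\ref{lem:compare}, Theorem~\ref{thm:A} and (a), there is an $h\in\bmz$ with $\Phi(h)=\Phi(\{f,g\}_{\mathrm b})$. Injectivity gives $\{f,g\}_{\mathrm b}=h\in\bmz$. So $\Phi$ is a weight-preserving bijection $\bmz\to\mathfrak B$ which carries $\{\ ,\ \}_{\mathrm b}$ to the graded Lie bracket uri. Both assertions follow.
\end{proof}

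\section{An example in weight three}

We illustrate Section~\ref{sec:swap} with the element of $\mathfrak B$ called $\xi_1^1$ in \cite{BK}. Its nonzero components are $A_1=X_1Y_1$ and $A_2=-X_1+X_2-Y_2$. The lift is $a=a_0+a_1u$ with
\[
 a_0=[b_2,b_0]+[b_1,b_2]+b_1[b_0,b_1],\qquad a_1=[b_0,b_1],
\]
and $\lambda(a)=-a-[a_1,b_1]$. In the proof of Proposition~\ref{prop:special} one finds $c_1=0$ and $c_0=[b_2,b_1]$. In agreement with this, \eqref{eq:dpq} gives
\[
 d_a(b_1)=[a_0,b_1]+[a_1,b_2]-b_1[a_1,b_1]=\bigl[[b_2,b_1],\,b_0-b_1\bigr].
\]
The two components of $\lambda(a)$ are $-(x_1-u)(z_1-z_0)$ and $x_1-x_2+z_1-z_0$. As Theorem~\ref{thm:dagger} predicts, they are unchanged when the lists $(u,z_0,x_1,z_1)$ and $(u,z_0,x_1,z_1,x_2,z_2)$ are reversed.

\end{document}
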